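\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,enumitem,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\er}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\sphd}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WDC}{{\rm WDC}}
\newcommand{\UWDC}{\mathcal U_{\WDC}}
\newcommand{\Ud}{\mathcal U_d}
\newcommand{\Gd}{\mathcal G_d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ha}{\mathcal H}
\newcommand{\bM}{\mathbf M}
\newcommand{\br}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\cost}{\mathfrak c}
\newcommand{\llc}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
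\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\title{Maximal integral geometric classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact subset of $\er^2$ admits the normal cycle if and only if it is a $\UWDC$ set. These sets therefore form the greatest integral geometric class in the plane, as conjectured by Pokorn\'y. For $d\geq 3$ we show that the kinematic formula can fail for subsets of $\er^d$ admitting the normal cycle. For $d\geq 4$ we prove that there is no greatest integral geometric class at all.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of curvature theory is to decide how singular a set can be and still carry curvature measures that obey the Gauss--Bonnet and kinematic formulas. Curvature measures were constructed by Federer for sets of positive reach (\cite{Fe59}), by Fu for subanalytic sets (\cite{Fu94}), and by Rataj and Z\"ahle for certain unions of sets of positive reach and certain Lipschitz manifolds (\cite{RZ01}, \cite{RZ05}). Later came the $\WDC$ sets (\cite{PR13}, \cite{FPR17}) and their unions, the $\UWDC$ sets (\cite{P19}). Very recently, Cohen-Steiner and Commaret treated suitable limits of smooth domains, including all compact definable sets (\cite{CC26}).

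Each of these results is a sufficient condition for the existence of the \emph{normal cycle}. Two problems lie behind them (see \cite{FPR17}, \cite{Fu17}, \cite{CC26}). One is to describe all compact sets that admit the normal cycle. The other is to find the largest \emph{integral geometric class}, that is, the largest class of such sets which is stable under diffeomorphisms and generic intersections and satisfies the kinematic formula (Definition~\ref{def:class}). Pokorn\'y showed in \cite{P19} that the planar $\UWDC$ sets include essentially all planar sets known to have curvature measures, and he conjectured that they form the maximal integral geometric class in $\er^2$.

Our purpose is to prove this conjecture and to show that in dimension four and higher the largest class does not exist.

The paper is organized as follows. Section~\ref{sec:preliminaries} contains definitions and tools. In Section~\ref{sec:plane} we prove our first main result (Theorem~\ref{thm:plane}): \emph{a compact set in $\er^2$ admits the normal cycle if and only if it is $\UWDC$}. No regularity or approximability of the set is assumed, so this solves both problems in the plane. In Section~\ref{sec:prescribed} we show that for $d\geq3$ the Euler characteristics of the intersections of a compact set with almost all halfspaces can be prescribed arbitrarily (Theorem~\ref{thm:prescribed}), although they determine the set when it is tame (\cite{Sc95}, \cite{GLM18}). Consequently, \emph{for $d\geq 3$ the existence of normal cycles does not imply the kinematic formula} (Corollary~\ref{cor:fails}). One might hope to repair this by a stricter definition of the normal cycle. Our last main result (Theorem~\ref{thm:noGreatest} in Section~\ref{sec:classes}) shows that the obstruction lies deeper: \emph{for $d\geq4$ there are two integral geometric classes, each containing all compact $\UWDC$ sets, which have no common extension}. We do not know whether a greatest class exists in $\er^3$.

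Both constructions use the Venetian blinds of Besicovitch, Davies and Falconer (\cite{Da52}, \cite{Fa86}). The second one also uses the classical device of two sets that are small at different scales (\cite{BM45}). The planar proof counts intersections with lines, whose relation to total curvature was studied by Richardson (\cite{Ri97}), and it ends with Milnor's count of local extrema (\cite{Mi50}).

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and basic definitions}
We write $B(x,r)$ for the closed ball, $A^c$ for the complement of $A$, and $A_\eps$ for the set of points at distance at most $\eps$ from $A$. The symbol $|A|$ means Lebesgue measure, or length if $A$ is a segment. The halfspaces $H_{v,t}=\{x:x\cdot v\leq t\}$, $(v,t)\in\sphd\times\er$, carry the measure $d\mu=dv\,dt$. The group $\Gd$ of motions $g(x)=\rho x+y$, $\rho\in SO(d)$, carries the measure $dg=d\rho\,dy$. A \emph{diffeomorphism} is a $C^2$ diffeomorphism of $\er^d$, a \emph{polyhedron} is a finite union of convex polytopes, and a \emph{deformation} is a strong deformation retraction.

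Points of $\er^d\times\sphd$ are called \emph{flags}, and $\pi_0,\pi_1$ are the two projections. A diffeomorphism $\phi$ acts on flags by $\tilde\phi(x,v)=(\phi(x),v')$, where $v'$ is the normalization of $D\phi(x)^{-T}v$.

We use \v Cech cohomology $\check H^*$ with rational coefficients. The Euler characteristic $\chi(X)$ of a compact set is defined when $\check H^*(X)$ has finite dimension. For sets homotopy equivalent to polyhedra it is the usual one. We freely use the Mayer--Vietoris sequence and excision for compact sets, and Alexander duality (see \cite[Chapter~6]{Sp66}). In particular, $\dim\check H^{d-1}(X)$ is the number of bounded components of $X^c$.

\subsection{Normal cycles and integral geometric classes}
For currents we refer to \cite{Fe69}; $\bM$ denotes the mass. A \emph{Legendrian cycle} is a compactly supported integer multiplicity rectifiable $(d-1)$-current $T$ in $\er^d\times\sphd$ which has no boundary and annihilates the contact form. Put
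\[
e_T(v,t)=\langle T,\pi_1,-v\rangle(H_{v,t}\times\sphd).
\]
For almost every $v$, $e_T(v,\cdot)$ is an integer valued step function of total variation at most $\bM\langle T,\pi_1,-v\rangle$, and
\begin{equation}\label{eq:slices}
\int_{\sphd}\bM\langle T,\pi_1,-v\rangle\,dv\leq\bM(T).
\end{equation}

\begin{definition}[\cite{Fu94}, \cite{PR13}]
A compact set $M$ \emph{admits the normal cycle} if there is a Legendrian cycle $T$ such that
\begin{equation}\label{eq:euler}
\chi(M\cap H_{v,t})\text{ is defined and equals }e_T(v,t)\text{ for almost all }(v,t),
\end{equation}
and almost no halfspace touches $T$. Here $H_{v,t}$ \emph{touches} $T$ if $(x,-v)\in\spt T$ for some $x\in\partial H_{v,t}$. Such a $T$ is unique and is denoted $N_M$.
\end{definition}

The curvature measures are $C_k(M,E)=(N_M\llc\pi_0^{-1}(E))(\varphi_k)$ for $k<d$, where $\varphi_k$ are the Lipschitz--Killing forms, and $C_d(M,E)=|M\cap E|$.

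\begin{definition}[cf.\ \cite{FPR17}, \cite{Fu17}]\label{def:class}
A family $\cC$ of compact subsets of $\er^d$ is an \emph{integral geometric class} if
\begin{enumerate}
\item every member of $\cC$ admits the normal cycle,
\item $\cC$ is stable under diffeomorphisms,
\item if $M,K\in\cC$, then $M\cap gK\in\cC$ for almost every $g\in\Gd$,
\item for $M,K\in\cC$, Borel sets $E,F$ and $0\leq k<d$ we have, with the classical constants $\gamma_{d,i,j}$,
\begin{equation}\label{eq:kinematic}
\int_{\Gd}C_k(M\cap gK,E\cap gF)\,dg=\sum_{i+j=d+k}\gamma_{d,i,j}\,C_i(M,E)\,C_j(K,F).
\end{equation}
\end{enumerate}
Such a class is the \emph{greatest} one if it contains all the others.
\end{definition}

Our results are not sensitive to the exact choice of these axioms. To bound a class from above we use only (a) and (c), while the classes we exhibit also satisfy the identities between currents in Proposition~\ref{prop:UWDC}~(b),~(c).

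We recall the current that describes a generic intersection (\cite{Fu94}, \cite{RZ01}). Let $T,T'$ be Legendrian cycles and $g(x)=\rho x+y$. Let $R$ be the slice of $T\times\tilde\rho_\#T'$ by the map $(x,v,x',v')\mapsto x-x'$ at $y$. It has dimension $d-2$, and for almost every $g$ it gives no mass to $\{v=-v'\}$. Let $\Psi(x,v,x',v',s)=(x,v_s)$, where $v_s$, $s\in[0,1]$, runs through the shortest arc from $v$ to $v'$ with constant speed. With a sign fixed by the orientation conventions, put $J(T,T';g)=\pm\Psi_\#(R\times[0,1])$. This is bilinear in $T,T'$. The derivative of $\Psi$ in $s$ is bounded, and the other derivatives are bounded by $C/|v+v'|$. The slicing inequality therefore gives
\begin{equation}\label{eq:massJ}
\begin{aligned}
\int_{\Gd}\bM(J(T,T';g))\,dg&\leq C\iiint|v+\rho v'|^{2-d}\,d\rho\,d\|T\|\,d\|T'\|\\
&\leq C'\,\bM(T)\,\bM(T').
\end{aligned}
\end{equation}
For sets $M,K$ admitting the normal cycle put
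\[
\mathcal I(M,K;g)=N_M\llc\pi_0^{-1}(gK)+N_{gK}\llc\pi_0^{-1}(M)+J(N_M,N_K;g).
\]

\subsection{$\WDC$ sets and their unions}
A function is DC if it is a difference of two convex functions. A compact set is $\WDC$ if it is the zero set of a DC function $f:\er^d\to[0,\infty)$ whose Clarke subgradients are bounded away from $0$ at all points close to the set but outside it. A set is $\UWDC$ if near each of its points it coincides with a finite union $\bigcup_iM_i$ such that $\bigcap_{i\in I}M_i$ is $\WDC$ for every $I\neq\varnothing$. We write $\Ud$ for the family of compact $\UWDC$ sets in $\er^d$.

A \emph{DC hypersurface} is, in suitable Cartesian coordinates, the graph of a Lipschitz DC function on $\er^{d-1}$. For $d=2$, its part over a compact (possibly degenerate) interval is called a \emph{DC graph}.

\begin{prop}\label{prop:UWDC}
$\Ud$ is an integral geometric class containing all polyhedra. If $M,K\in\Ud$, then
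\begin{enumerate}
\item $\partial M$ is covered by finitely many DC hypersurfaces,
\item $N_{\phi(M)}=\pm\tilde\phi_\#N_M$ for every diffeomorphism $\phi$, the sign depending only on $\phi$,
\item $N_{M\cap gK}=\mathcal I(M,K;g)$ for almost every $g\in\Gd$,
\item if $M$ and $K$ coincide in an open set $O$, then $N_M$ and $N_K$ coincide over $O$.
\end{enumerate}
\end{prop}

\begin{proof}
The first sentence is \cite[Theorems~3.6 and~3.7]{P19} together with the invariance of $\WDC$ sets under diffeomorphisms. For $\WDC$ sets, (a) is proved in \cite{PRZ19} and (b) in \cite{PR13}, and (c) is the intersection formula of \cite[Section~2.2]{Fu94}, established for these sets in \cite[Section~4]{FPR17}.

In general, the proof of \cite[Theorem~3.6]{P19} gives $\one_M=\sum_i c_i\one_{M_i}$ and $\one_K=\sum_j c'_j\one_{K_j}$ with finitely many $\WDC$ sets $M_i,K_j$, by inclusion--exclusion applied to compact covers. By the Mayer--Vietoris sequence the same relations hold for the Euler characteristics in \eqref{eq:euler}. So $N_M=\sum c_iN_{M_i}$, and $N_{M\cap gK}=\sum c_ic_j'N_{M_i\cap gK_j}$ for almost every $g$. This gives (a)--(c). For (d), intersect both sets with a generic small ball contained in $O$ and apply (c) over its interior.
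\end{proof}

\begin{thm}[{\cite[Theorem~4.13]{P19}}]\label{thm:Pokorny}
A compact set $M\subset\er^2$ is $\UWDC$ exactly when $\partial M$ is a finite union of DC graphs and the number of components of $M^c$ is finite.
\end{thm}

\subsection{Tubes and Venetian blinds}\label{subs:blinds}
Let $0<\theta\leq1$ and let $I$ be a segment with unit direction $u$ and $0<|I|\leq\theta^2$. The set of flags
\[
\{(z,v):\ \dist(z,I)<\theta|I|,\ |v\cdot u|\leq\theta\}
\]
is called a \emph{tube} of \emph{cost} $\theta^2|I|$. For a set $F$ of flags, let $\cost(F)$ be the infimum of the total costs of finite covers of $F$ by tubes. Then $\cost$ is monotone and subadditive. The normals in a tube have measure $O(\theta)$, and for each of them $z\cdot v$ ranges over an interval of length $O(\theta|I|)$. Hence
\begin{equation}\label{eq:costHalfspaces}
\mu\{H_{v,z\cdot v}:(z,v)\in F\}\leq C\,\cost(F).
\end{equation}

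For $u\neq0$, a \emph{$u$-family} is a finite family $E$ of segments $[x_i,x_i+\ell_iu]$, $\ell_i>0$. Its \emph{size} is $\Lambda=\sum\ell_i$. Let $0<\eta\leq|u|$. Cutting the segments into short pieces, we find an open set $O\supset\bigcup E$ with
\begin{equation}\label{eq:costSegments}
\cost\bigl(O\times\{v:|v\cdot u|\leq\eta\}\bigr)\leq\eta^2\Lambda/|u|.
\end{equation}
To \emph{turn} $E$ to the direction $u'$ means to replace each segment $[x,x+\ell u]$ by
\[
\bigl[x+\tfrac{i\ell}{N}u,\ x+\tfrac{i\ell}{N}u+\tfrac{\ell}{N}u'\bigr],\qquad i=0,\dots,N-1.
\]
The result is a $u'$-family of the same size. For large $N$ it lies in any prescribed neighbourhood of $\bigcup E$.

We call a compact set $Z$ \emph{invisible} if for every diffeomorphism $\phi$ and every DC hypersurface $\Sigma$ we have $g\phi(Z)\cap\Sigma=\varnothing$ for almost every $g\in\Gd$.

\begin{lem}\label{lem:invisible}
If $Z$ is compact and $\cost(Z\times\sphd)=0$, then $Z$ is invisible.
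\end{lem}

\begin{proof}
First let $h$ be a Lipschitz convex function on $\er^{d-1}$ and $D$ a bounded set. Then
\begin{equation}\label{eq:osc}
\int_D\diam\partial h(B(y,r))\,dy\leq Cr,\qquad r>0.
\end{equation}
Indeed, put $s=2\sqrt d\,r$ and $\delta(y)=\sum_j(h(y+se_j)+h(y-se_j)-2h(y))$. After subtracting an affine function supporting $h$ at $y$, we have $0\leq h\leq\delta(y)$ on $B(y,2r)$. So the integrand is at most $2\delta(y)/r$. Integrating the $j$-th term of $\delta$ along the lines parallel to $e_j$ gives $\int_D\delta\leq Cr^2$.

Now fix $\phi$, $\Sigma$ and a compact set $G\subset\Gd$. The constants below depend on these and on $Z$. Write $y=(\bar y,y_d)$ and $\Sigma=\{f=0\}$, where $f(y)=y_d-h_1(\bar y)+h_2(\bar y)$ with $h_i$ convex. Only a bounded region matters, so we may assume that the $h_i$ are Lipschitz. Let $\xi_i$ be a Borel selection of $\partial h_i$ and put $\xi(y)=(\xi_2(\bar y)-\xi_1(\bar y),1)$.

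Consider a tube that meets $Z\times\sphd$, with $I=[x,x+\ell u]$, and put $u'=D\phi(x)u$. Let $g\in G$ have linear part $\rho$, and put $y=g\phi(x)$. Since $\ell\leq\theta$, Taylor's formula shows that each flag $(z,v)$ in the image of the tube under $g\circ\phi$ satisfies
\[
\dist(z,[y,y+\ell\rho u'])\leq C\theta\ell,\qquad|v\cdot\rho u'|\leq C\theta,\qquad|z-y|\leq C\ell.
\]
Put $\omega(\bar y)=\sum_i\diam\partial h_i(B(\bar y,C\ell))$. If such a flag has $z\in\Sigma$ and $v=\xi(z)/|\xi(z)|$, then
\[
|\xi(y)\cdot\rho u'|\leq C'(\theta+\omega(\bar y)),\qquad|f(y)|\leq C'\ell(\theta+\omega(\bar y)).
\]
For fixed $\bar y$, the first inequality confines $\rho$ to a set of measure $O(\theta+\omega)$. The second confines $y_d$ to an interval of length $O(\ell(\theta+\omega))$. Since $\omega$ is bounded, \eqref{eq:osc} shows that these $g$ form a set of measure $O(\ell(\theta^2+\ell))=O(\theta^2\ell)$.

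If $g\phi(Z)$ meets $\Sigma$, this situation occurs for some tube of any given cover of $Z\times\sphd$. So the set of such $g\in G$ is null.
\end{proof}

\section{Sets with normal cycles in plane}\label{sec:plane}

In the following four lemmas $M\subset\er^2$ is a nonempty compact set satisfying \eqref{eq:euler} for some Legendrian cycle $T$. Let $n(v,t)$ be the number of components of the intersection of $M$ with the line $\partial H_{v,t}$. The difficulty is that infinitely many changes in the topology of $M\cap H_{v,t}$ could cancel in the Euler characteristic. Lemma~\ref{lem:minima} rules this out.

\begin{lem}\label{lem:counting}
The sets $M$, $M^c$ and $\partial M$ have finitely many components. There is an integrable function $m$ on $\sph^1$ such that, for almost every $v$, the function $n(v,\cdot)$ agrees almost everywhere with a compactly supported step function $n_v$ of total variation at most $m(v)$.
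\end{lem}

\begin{proof}
Applying \eqref{eq:euler} to a halfplane containing $M$, we see that $\check H^*(M)$ has finite dimension. This settles $M$ and $M^c$. The sphere $\er^2\cup\{\infty\}$ is covered by $M$ and the closure of $M^c$, which intersect in $\partial M$, so the Mayer--Vietoris sequence settles $\partial M$. It also gives
\[
n(v,t)=e_T(v,t)+e_T(-v,-t)-\chi(M)
\]
almost everywhere. Now use \eqref{eq:slices}.
\end{proof}

\begin{lem}\label{lem:weight}
The set $\partial M$ is rectifiable and $\Ha^1(\partial M)<\infty$. There is a measurable function $w:\partial M\to\{0,1,2\}$ such that for almost every line $L$ and all $z\in\partial M\cap L$, $w(z)$ is the number of ends of components of $M\cap L$ located at $z$ (a one-point component has two ends).
\end{lem}

\begin{proof}
We first show that for almost every line $L$, no point of the relative interior of $M\cap L$ lies in $\partial M$. Almost every direction can be taken as the horizontal one in such a way that almost all vertical lines meet $M$ in finitely many components. For each open interval $J$ with rational endpoints, project the components of $M^c\cap(J\times\er)$ to the vertical axis. Let $t$ be different from the countably many endpoints of these projections, and let $L=\er\times\{t\}$.

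Suppose that $z\in\partial M$ and $z\in J\times\{t\}\subset M$. Each component of $M^c\cap(J\times\er)$ has positive distance from $L$, so a sequence of distinct components accumulates at $z$. A component whose closure misses $\partial J\times\er$ is a component of $M^c$. Hence all but finitely many of them reach $\partial J\times\er$. So there is an interval of vertical lines each of which meets infinitely many of these components, a contradiction.

Thus $\partial M\cap\partial H_{v,t}$ has at most $2n(v,t)$ points for almost every $(v,t)$, and $n$ is integrable by Lemma~\ref{lem:counting}. Let $K$ be a component of $\partial M$ and $0<2r<\diam K$. For $z\in K$, the set $K\cap B(z,r)$ contains a continuum of diameter at least $r$. It is therefore met by a set of lines of measure at least $4r$. Hence at most $C/r$ such balls can be disjoint, and $\Ha^1(K)<\infty$.

A continuum of finite length is rectifiable (\cite[Section~3.2]{Fa85}), so $\partial M$ has an approximate tangent line at $\Ha^1$-almost every point $z$. Since $\Ha^1(K\cap B(z',r))\geq r$ for all $z'\in K$, it is a true tangent. That is, a closed sector with vertex $z$ which meets the tangent only at $z$ is disjoint from $\partial M\setminus\{z\}$ near $z$. So on each side of the tangent, either all rays from $z$ begin in $M$ or all begin in $M^c$. Let $w(z)$ be the number of sides of the second kind. By the area formula, almost every line meets $\partial M$ only at points where the tangent exists and is transversal to the line. Such lines have the required property.
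\end{proof}

Let $\beta(v)$ be the number of points at which the function $z\mapsto z\cdot v$ on $M$ has a local minimum (not necessarily strict).

\begin{lem}\label{lem:minima}
If $M$ has no isolated points, then $\beta(v)\leq m(v)$ for almost every $v$.
\end{lem}

\begin{proof}
Let $D$ run through the closed discs with rational centre and radius that meet $M$. The functions $a_D(v)=\min\{z\cdot v:z\in M\cap D\}$ are concave. For almost every $v$, each $a_D$ is differentiable at $v$, so that $\nabla a_D(v)$ is the only minimizer, and $a_D(v)=a_{D'}(v)$ implies $\nabla a_D(v)=\nabla a_{D'}(v)$. For such $v$, distinct local minima have distinct values. Each of these values is $a_D(v)$ for some $D$ with $v\in V_D$, where $V_D$ is the open set of directions for which all minimizers lie in $\intr D$. So it suffices to show that, for fixed $D$, the function $n_v$ jumps at $a_D(v)$ for almost every $v\in V_D$.

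Fix a short compact arc in $V_D$. In suitable coordinates its points are the upward normals of the lines $L(p,t)=\{y=px+t\}$, where $p$ runs through a compact interval $I$. We regard $n$ as a function of $(p,t)$. For $z=(x,y)$ put
\[
a(p)=\min_{(x_0,y_0)\in M\cap D}(y_0-px_0),\qquad q_z(p)=y-px-a(p).
\]
By Lemma~\ref{lem:weight}, $2n=n^{\rm in}+n^{\rm out}$ almost everywhere, where $n^{\rm in}$ and $n^{\rm out}$ are the sums of $w$ over the points of $\partial M\cap L(p,t)$ in $D$ and outside $D$, respectively. Let $\zeta\geq0$ be continuous and supported in $\intr I$, and put $k_\eps=\eps^{-1}(\one_{(0,\eps)}-\one_{(-\eps,0)})$. We claim that
\begin{equation}\label{eq:outside}
\lim_{\eps\to0}\iint\zeta(p)\,k_\eps(t-a(p))\,n^{\rm out}(p,t)\,dt\,dp=0.
\end{equation}

Let $(\tau_1,\tau_2)$ be a unit tangent of $\partial M$ at $z$. By the area formula the integral equals $\int_{\partial M\setminus D}w\,\Phi_\eps\,d\Ha^1$, where
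\[
\Phi_\eps(z)=\int\zeta(p)\,|\tau_2-p\tau_1|\,k_\eps(q_z(p))\,dp.
\]
The function $q_z$ is convex. Each of its one-sided derivatives at $p$ equals $x_0-x$ for some minimizer $(x_0,y_0)$, and $y-y_0=p(x-x_0)+q_z(p)$. For $p\in I$ the minimizers stay away from $\partial D$. Hence there is $c>0$ such that these derivatives have absolute value at least $c$ whenever $z\notin D$, $p\in I$ and $|q_z(p)|<c$. So $q_z$ has at most two zeros in $I$, and $|\{p\in I:|q_z(p)|<\eps\}|\leq4\eps/c$ for $\eps<c$. In particular, the functions $\Phi_\eps$ are uniformly bounded on $\partial M\setminus D$.

Only neighbourhoods of the zeros $p_0$ of $q_z$ contribute to $\Phi_\eps(z)$ as $\eps\to0$. If $a$ is differentiable at $p_0$, the two sets $\{0<\pm q_z<\eps\}$ near $p_0$ both have length $\eps/|q_z'(p_0)|+o(\eps)$, so the contribution tends to $0$. It also tends to $0$ if $\tau_2=p_0\tau_1$. In the remaining case $z$ lies on one of the countably many lines $L(p_0,a(p_0))$ for which $a'(p_0)$ does not exist, and the tangent at $z$ is transversal to that line. Such $z$ form an $\Ha^1$-null set. Dominated convergence gives \eqref{eq:outside}.

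Clearly $n^{\rm in}(p,t)=0$ for $t<a(p)$. Suppose that the minimizer $z_0$ for $p$ is unique. Since $M$ has finitely many components and no isolated points, $M\cap D$ contains a nondegenerate continuum through $z_0$. So for $t$ slightly larger than $a(p)$, the set $M\cap D\cap L(p,t)$ is nonempty and contained in $\intr D$. Thus, for almost every $p$, we have $n^{\rm in}(p,t)\geq2$ for almost all such $t$.

Finally, $\int k_\eps(t-a(p))\,n(p,t)\,dt$ is dominated by $m$ and converges to the jump $j(p)$ of the step function at $a(p)$. By \eqref{eq:outside} and Fatou's lemma, $2\int\zeta j\geq2\int\zeta$. As $\zeta$ was arbitrary, $j\geq1$ almost everywhere in $I$.
\end{proof}

Recall that the \emph{turn} of an arc is the supremum, over inscribed polygons, of the sum of the angles between the directions of consecutive edges.

\begin{lem}\label{lem:arcs}
If $M$ has no isolated points, then $\partial M$ is the union of a finite set and finitely many compact arcs of finite turn.
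\end{lem}

\begin{proof}
By Lemma~\ref{lem:minima} we can choose coordinates so that the set $F$ of local extrema of the first coordinate on $M$ is finite. Put $M_J=M\cap(J\times\er)$. Let $\Xi$ consist of the first coordinates of the points of $F$ and of the endpoints of the projections to the first axis of the bounded components of $M^c$.

A leftmost point of a nonempty clopen subset of $M_{(-\infty,t]}$ belongs to $F$. So $M_{(-\infty,t]}$ has finitely many components, each of which meets $F$. If $[s,t]\cap\Xi=\varnothing$, each of them therefore meets $M_{(-\infty,s]}$. Thus the number of components is monotone on each interval of $\er\setminus\Xi$. The same applies to $M_{[t,\infty)}$. After adding finitely many points to $\Xi$, both numbers are constant on each interval of $\er\setminus\Xi$.

Let $[s,t]\cap\Xi=\varnothing$. The inclusion $M_{(-\infty,s]}\subset M_{(-\infty,t]}$ now induces an isomorphism on $\check H^0$. It also does so on $\check H^1$, because the complements of the two sets have the same bounded components, namely those of $M^c$ lying to the left of $s$. By excision, $\check H^*(M_{[s,t]},M_{\{s\}})=0$, and symmetrically $\check H^*(M_{[s,t]},M_{\{t\}})=0$. Applying this to $[s,r]$ and $[r,t]$, we get $\check H^*(M_{[s,t]},M_{\{r\}})=0$ for all $r\in[s,t]$. By the Mayer--Vietoris sequence, $M_{\{r\}}$ has finitely many components. So each component of $M_{[s,t]}$ contains exactly one of them. It follows that for each bounded component $J$ of $\er\setminus\Xi$, the set $M_J$ is a finite disjoint union of relatively closed sets of the form
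\[
\{(x,y):\ x\in J,\ l(x)\leq y\leq u(x)\},\qquad l\leq u.
\]

Consider one of the functions $u$; the functions $l$ are treated in the same way. It is bounded and upper semicontinuous. Let $v_p$ be the normalization of $(p,-1)$. Then $u(x)-px$ has at most $\beta(v_p)$ local maxima, a finite number for almost every $p$. So $u$ has one-sided limits everywhere in $\overline J$, since oscillation would produce infinitely many local maxima. If a one-sided limit at some $x\in J$ were smaller than $u(x)$, then $F$ would contain a vertical segment. Hence $u$ extends continuously to $\overline J$.

Take a polygon inscribed in the graph of $u$, with vertices over $x_0<\dots<x_k$ and slopes $p_1,\dots,p_k$. If $p_j>p>p_{j+1}$, then $u(x)-px$ has a local maximum in $(x_{j-1},x_{j+1})$, and these intervals are disjoint for fixed $p$. So for almost every $p$ the sequence $p_j-p$ changes sign at most $2m(v_p)+1$ times, and
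\[
\sum_j|\arctan p_{j+1}-\arctan p_j|\leq\int_\er\frac{2m(v_p)+1}{1+p^2}\,dp<\infty.
\]
Thus the graph has finite turn.

The closed graphs obtained in this way lie in $\partial M$. If $z\in\partial M$ lies on none of them, its first coordinate is in $\Xi$. The left and right open halves of a small disc around $z$ then miss $\partial M$, and they are not both contained in $M$. So one of them lies in $M^c$, and $z\in F$.
\end{proof}

\begin{thm}\label{thm:plane}
For a compact set $M\subset\er^2$ the following are equivalent:
\begin{enumerate}[label={\rm(\Alph*)}]
\item $M$ is $\UWDC$,
\item $M$ admits the normal cycle,
\item $M$ satisfies \eqref{eq:euler} for some Legendrian cycle $T$.
\end{enumerate}
In particular, $\mathcal U_2$ is the greatest integral geometric class in $\er^2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:UWDC}, only (C)$\implies$(A) needs a proof. By Lemma~\ref{lem:counting}, $M$ has finitely many isolated points. Removing them and subtracting their normal cycles from $T$, we may assume that there are none. By Theorem~\ref{thm:Pokorny} and Lemmas~\ref{lem:counting} and~\ref{lem:arcs}, it remains to see that a compact arc of finite turn is a finite union of DC graphs.

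The turn is superadditive on disjoint subarcs, and the turn of a subarc can be computed from polygons avoiding its endpoints. So every point has one-sided neighbourhoods of turn less than $1$, and the arc splits into finitely many subarcs of turn less than $1$. Every chord of such a subarc makes an angle less than $1$ with the chord joining its endpoints. The subarc is therefore a Lipschitz graph of finite turn, and hence a DC graph by \cite[Lemma~2.16]{P19}.
\end{proof}

\section{Sets with prescribed normal cycles}\label{sec:prescribed}

In this section $d\geq3$. Fix a cube $Q\subset\er^d$, and let $S$ be the union of the triangles spanned by the centre of $Q$ and the edges of $Q$.

A \emph{cell} is a set $\Delta$ with a \emph{base} $\Delta_0$, of one of two kinds. Either $\Delta$ is a triangle and $\Delta_0$ is one of its sides, or $\Delta$ is the cone with apex $b$ over a finite rectilinear graph lying in a $2$-plane that misses $b$, and $\Delta_0=\{b\}$. A halfspace $H$ \emph{sees} the cell if it meets $\Delta$ but not $\Delta_0$. If $H$ does not see the cell, there is a deformation of $\Delta\cap H$ onto $\Delta_0\cap H$.

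Let $P$ be a $2$-dimensional polyhedron with $S\subset P\subset Q$. An \emph{$\eps$-extension} of $P$ is obtained by successively adding finitely many cells $\Delta\subset Q$, of total area less than $\eps$, subject to two rules:
\begin{itemize}
\item $\Delta$ meets the union of $P$ and the preceding cells exactly in $\Delta_0$;
\item either $\Delta_0\subset S$ and $\diam\Delta<\eps$, or $\Delta_0$ lies in a preceding cell whose diameter is at least $2\diam\Delta$.
\end{itemize}

For each oriented edge of $Q$, choose Cartesian coordinates $x=(\bar x,x_d)$ in which the edge is $\{0\}\times[0,s]$, and put $H(p,t)=\{x:p\cdot\bar x+x_d\leq t\}$. The halfspaces $H(p,t)$ with $p\in\er^{d-1}$ and $0<t<s$ form a \emph{chart}. The finitely many charts cover almost all halfspaces whose boundary meets $Q$. A \emph{box} is a set
\[
\Omega=\{H(p,t):\ |p-p_0|_\infty<r,\ t\in J\},
\]
where $J\subset(0,s)$ is a compact interval, on which the density of $\mu$ with respect to $dp\,dt$ varies by a factor of at most $2$.

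\begin{lem}\label{lem:box}
There is $\kappa=\kappa(d)>0$ such that for every $P$ as above, every box $\Omega$, every integer $k\neq0$ and every $\eps>0$ there is an $\eps$-extension $P'$ of $P$ with the following properties:
\begin{enumerate}
\item the halfspaces outside $\Omega$ that see a new cell have measure less than $\eps$,
\item $\chi(P'\cap H)=\chi(P\cap H)+k$ on a subset of $\Omega$ of measure at least $\kappa\mu(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta>0$ be small, with $1/(r\eta)$ an integer. Let $w_0,\dots,w_m$ be a walk along the coordinate axes of $\er^{d-1}$, with steps of length $\eta$, which goes from $0$ to each of the points $\pm e_i/r$ and back. Thus $m\eta=4(d-1)/r$. Put $u_j=(w_j,1-p_0\cdot w_j)$ and $\eta'=(1+|p_0|)\eta$. Then $u_0=u_m=e_d$, $|u_{j+1}-u_j|\leq\eta'$, $|u_j|\geq(1+|p_0|)^{-1}$, and
\begin{equation}\label{eq:uj}
(p,1)\cdot u_j=1+(p-p_0)\cdot w_j.
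\end{equation}

Call a segment \emph{free} if it lies in the relative interior of a triangle $\Theta$ of $S$, or of a new triangular cell $\Theta$, and the polyhedron built so far coincides with $\Theta$ near the segment. We construct successively $u_j$-families $E_j$ of disjoint free segments, of size at most $|J|$. Once $E_j$ is known, we choose a neighbourhood $O_j$ of $\bigcup E_j$ satisfying \eqref{eq:costSegments} for $u_j$ and $\eta'$, in such a way that $\intr Q\supset O_0\supset O_1\supset\cdots$.

To get $E_0$, translate $\{0\}\times J$ slightly into the adjacent triangle of $S$. A generic translate meets the $1$-skeleton of a triangulation of $P$ in finitely many points, and we remove small neighbourhoods of these. We take $O_0$ close to $\{0\}\times J$.

To get $E_{j+1}$, turn $E_j$ to the direction $u_{j+1}$ with $N$ large. Consider the segments $[x,x+\lambda u_{j+1}]$ arising from one free segment in a triangle $\Theta$. If $u_{j+1}$ is parallel to $\Theta$, they are already free and disjoint. Otherwise shift the points $x$ slightly within $\Theta$, so that the planes $x+\spa\{u_j,u_{j+1}\}$ become distinct, and add the cells
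\[
\Delta=\co\{x,\ x+\lambda u_{j+1},\ x+2\lambda u_j\},\qquad\Delta_0=[x,x+2\lambda u_j].
\]
For large $N$ all these triangles are disjoint, lie in $O_j$ and obey the two rules, and their total area is $O(1/N)$. Then shorten and translate each segment $[x,x+\lambda u_{j+1}]$ slightly, so that it lies in $\relint\Delta$.

Finally, let $[a,b]\in E_m$, where $b-a$ is a positive multiple of $e_d$. Take a very small ball centred at $a$, and in it a small planar graph $\Gamma$ with $\chi(\Gamma)=k$ that misses the plane of the triangle containing $[a,b]$. Add the cone over $\Gamma$ with apex $b$. Doing this for all segments of $E_m$, we obtain an $\eps$-extension $P'$.

Call $H=H_{v,t}$ \emph{exceptional} if $\partial H$ meets one of the small balls, or if for some $j$ it meets $O_j$ and $|v\cdot u_j|\leq\eta'$. By \eqref{eq:costHalfspaces} and \eqref{eq:costSegments}, halfspaces of the second kind have measure $O(m\eta^2)=O(\eta)$. So the measure of the exceptional halfspaces is as small as we wish. If $H$ sees a triangle added at step $j$, then $v\cdot u_{j+1}<\min(0,2v\cdot u_j)$. This implies $|v\cdot u_j|\leq\eta'$, so $H$ is exceptional. A nonexceptional $H$ sees the cone belonging to $[a,b]$ exactly when $a\in H$ and $b\notin H$. In that case the cone adds to the intersection a separate piece homotopy equivalent to $\Gamma$. Hence, for nonexceptional $H$,
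\begin{equation}\label{eq:change}
\chi(P'\cap H)-\chi(P\cap H)=k\cdot\#\{[a,b]\in E_m:\ a\in H,\ b\notin H\}.
\end{equation}

Suppose that a nonexceptional $H$ sees a cone. Then $v\cdot u_0>0$, so $H=H(p,t)$ for some $(p,t)\in\er^{d-1}\times\er$. Since $\partial H$ meets every $O_j$, we have $|v\cdot u_j|>\eta'$ for all $j$, so all the numbers $v\cdot u_j$ are positive. By \eqref{eq:uj}, $|p-p_0|_\infty<r$. Since $\partial H$ meets $O_0$, the number $t$ is as close to $J$ as we wish. This proves (a).

Now let $|p-p_0|_\infty\leq r/(16d)$, and let $n_j(p,t)$ be the number of segments of $E_j$ that meet $\partial H(p,t)$. Turning moves one endpoint of each short piece. So by \eqref{eq:uj} it changes $n_j(p,\cdot)$ by at most $|J|\eta r/(16d)$ in $L^1(\er)$. The sum over all steps is less than $|J|/4$, and the other modifications have an arbitrarily small effect. So we can arrange that $\|n_m(p,\cdot)-\one_J\|_1\leq|J|/3$. Then $n_m=1$ on a subset of $\Omega$ of measure at least $\frac13(16d)^{1-d}\mu(\Omega)$. By \eqref{eq:change}, (b) holds with $\kappa=\frac14(16d)^{1-d}$.
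\end{proof}

\begin{thm}\label{thm:prescribed}
Let $d\geq3$. Let $f$ be a measurable integer valued function on halfspaces which vanishes on those disjoint from $Q$ and is constant on those containing $Q$. Then there is a compact set $M\subset Q$ such that, for almost every $H$, the set $M\cap H$ is homotopy equivalent to a polyhedron and
\[
\chi(M\cap H)=f(H).
\]
Moreover, $M$ is a countable union of polyhedra and $0<\Ha^2(M)<\infty$.
\end{thm}

\begin{proof}
Let $P_0$ be the union of $S$ and a finite graph in $Q\setminus S$, chosen so that $\chi(P_0)$ is the constant from the statement. Given $P_n$, put $f_n(H)=f(H)-\chi(P_n\cap H)$ and $m_n=\mu\{f_n\neq0\}<\infty$. If $m_n=0$, we take $M=P_n$.

Otherwise let $q$ be the number of charts and $\delta=\kappa m_n/(12q)$. Some chart contains a part of $\{f_n\neq0\}$ of measure at least $m_n/q$. By the Lebesgue density theorem there are finitely many disjoint boxes $\Omega_i$, of total measure at least $m_n/(2q)$, and integers $k_i\neq0$ such that $\sum_i\mu(\Omega_i\cap\{f_n\neq k_i\})<\delta$. Apply Lemma~\ref{lem:box} successively to the pairs $(\Omega_i,k_i)$, with numbers $\eps_i$ whose sum is less than $\min(\delta,2^{-n})$. We obtain a $2^{-n}$-extension $P_{n+1}$ of $P_n$. The halfspaces that see one of its new cells have measure at most $m_n+2\delta$, and
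\[
m_{n+1}\leq m_n-\frac{\kappa m_n}{2q}+3\delta=\Bigl(1-\frac{\kappa}{4q}\Bigr)m_n.
\]

Put $M=\bigcup_nP_n$ and $Y_n=S\cup(P_{n+1}\setminus P_n)$. The sets $Y_n$ are polyhedra, any two of them meet in $S$, and $Y_n\subset S_{2^{1-n}}$. So $M$ is compact, and $0<\Ha^2(M)<\infty$.

By the Borel--Cantelli lemma, for almost every $H$ there is $n$ such that $f_n(H)=0$ and $H$ sees no cell added after $P_n$. For $k\geq n$, removing the cells of $Y_k$ in reverse order gives a deformation of $Y_k\cap H$ onto $S\cap H$ that moves points by at most $2^{1-k}$. Since these bounds tend to $0$, performing all the deformations simultaneously gives a continuous deformation of $M\cap H$ onto $P_n\cap H$. Hence $\chi(M\cap H)=f(H)$.
\end{proof}

\begin{cor}\label{cor:fails}
Let $d\geq3$.
\begin{enumerate}
\item Every Legendrian cycle that is touched by almost no halfspace is the normal cycle of a compact set.
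\item There are compact sets $M,K\subset\er^d$ such that $M$, $K$ and almost all the sets $M\cap gK$ admit the normal cycle, but \eqref{eq:kinematic} fails for $k=0$ and $E=F=\er^d$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $Q\supset\pi_0(\spt T)$ and $f=e_T$. By the constancy theorem applied to $(\pi_1)_\#T$, this function is almost everywhere constant on the halfspaces containing $Q$.

For (b), take $f=0$, and let $K$ be a $(d-2)$-dimensional cube. Then $N_M=0$ and $|M|=0$, so the right hand side of \eqref{eq:kinematic} vanishes. By the Poincar\'e formula \cite[3.2.48]{Fe69}, $\int\#(M\cap gK)\,dg$ is a positive multiple of $\Ha^2(M)$. So $M\cap gK$ is finite for almost every $g$, and the left hand side is positive.
\end{proof}

\section{Classes without a common extension}\label{sec:classes}

In this section $d\geq4$. We first enlarge $\Ud$ by allowing singularities on invisible sets. Then we dig thin pits, alternately, into two cubes. A membrane inside each pit makes its contribution to the normal cycle small. The pits are arranged in Venetian blinds, so that they accumulate only on an invisible set. However, each generation of pits is aimed at the walls of the preceding generation in the other cube.

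\subsection{The classes $\cC(\br)$}
Let $\br=(r_n)$ be a sequence of positive numbers tending to $0$. Let $\cZ(\br)$ be the family of invisible compact sets that can be covered by $O(r_n^{-3/2})$ balls of radius $r_n$ as $n\to\infty$. It consists of null sets and is stable under diffeomorphisms and finite unions. If $Z,Z'\in\cZ(\br)$ and $\rho\in SO(d)$, then $Z-\rho Z'$ is covered by $O(r_n^{-3})$ balls of radius $2r_n$, and so it is null. Hence
\begin{equation}\label{eq:ZZ}
Z\cap gZ'=\varnothing\quad\text{for almost every }g\in\Gd.
\end{equation}

\begin{definition}\label{def:Cr}
A compact set $X$ belongs to $\cC(\br)$ if there are $Z\in\cZ(\br)$, sets $X_n\in\Ud$ containing $X$, and numbers $\eps_n\to0$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item there is a deformation of $X_n$ onto $X$ in which the whole trajectory of every point of $X_n\setminus X$ lies in $Z_{\eps_n}$,
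\item the currents $N_{X_n}$ converge in mass.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:Cr}
$\cC(\br)$ is an integral geometric class containing $\Ud$.
\end{prop}

\begin{proof}
Taking $Z=\varnothing$ shows that $\Ud\subset\cC(\br)$. Let $X,Z,X_n,\eps_n$ be as in the definition. The limit $T$ of $N_{X_n}$ is a Legendrian cycle. For almost every $H$ we have $\partial H\cap Z=\varnothing$. For large $n$ no trajectory then crosses $\partial H$, so $X_n\cap H$ deforms onto $X\cap H$. By \eqref{eq:slices}, $e_{N_{X_n}}\to e_T$ in $L^1_{\rm loc}$. This gives \eqref{eq:euler}. By Proposition~\ref{prop:UWDC}~(d), $T=N_{X_n}$ over a neighbourhood of $\partial H$ for large $n$. So almost no halfspace touches $T$, and $T=N_X$.

Stability under diffeomorphisms follows from Proposition~\ref{prop:UWDC}~(b), because $\tilde\phi_\#$ preserves convergence in mass.

Let $Y\in\cC(\br)$ have the data $Z'$, $Y_n$ and, as we may assume, the same $\eps_n$. We have $|X_n\setminus X|\to0$ and $|Y_n\setminus Y|\to0$. Also, $\int\bM(R\llc\pi_0^{-1}(gE))\,dg=\bM(R)|E|$ for every Legendrian cycle $R$ and Borel set $E$. Together with \eqref{eq:massJ} this gives
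\begin{equation}\label{eq:L1}
\int_{\Gd}\bM\bigl(\mathcal I(X_n,Y_n;g)-\mathcal I(X,Y;g)\bigr)\,dg\to0.
\end{equation}
After passing to a subsequence, for almost every $g$ the sets $X_n\cap gY_n$ lie in $\Ud$ and their normal cycles converge in mass to $\mathcal I(X,Y;g)$.

We check (i) for these sets, with $Z\cup gZ'$ in place of $Z$. Note that $\partial X\subset Z\cup\bigcup_n\partial X_n$, and similarly for $Y$. By \eqref{eq:ZZ}, invisibility and Proposition~\ref{prop:UWDC}~(a), for almost every $g$ and all large $n$,
\[
Z_{\eps_n}\cap g(\partial Y\cup Z'_{\eps_n})=\varnothing,\qquad gZ'_{\eps_n}\cap\partial X=\varnothing.
\]
A point of $(X_n\setminus X)\cap gY_n$ then lies in $gY$, and its trajectory stays in $gY$. So $X_n\cap gY_n$ deforms onto $X\cap gY_n$. In the same way, the latter set deforms onto $X\cap gY$. Thus $X\cap gY\in\cC(\br)$ and $N_{X\cap gY}=\mathcal I(X,Y;g)$. By \eqref{eq:L1} and (ii), the kinematic formula for $X_n$ and $Y_n$ passes to the limit.
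\end{proof}

\subsection{Pits and blinds}
A \emph{patch} of a polyhedron $P$ is a relatively open subset $\sigma$ of a hyperplane with unit normal $\nu_\sigma$, such that near each $x\in\sigma$ the set $P$ coincides with $\{z:(z-x)\cdot\nu_\sigma\leq0\}$.

\begin{lem}\label{lem:pit}
Let a polyhedron $P$ coincide with a halfspace $H$ in an open ball $U$. Let $p\in U\cap\partial H$ and $q\in U\cap\intr H$, let $\nu$ be a unit vector orthogonal to $q-p$, and let $\eps>0$. Then there is a set $W\subset P\cap[p,q]_\eps$, called a \emph{pit}, such that
\begin{enumerate}
\item $P\setminus W$ is a polyhedron, and there is a deformation of $P$ onto it in which the points of $W$ stay in $\overline W$,
\item $\overline W\cap\partial P\subset B(p,\eps)$, and $W$ meets $B(q,\eps)$,
\item $\overline W$ contains a patch $\sigma$ of $P\setminus W$ with $\nu_\sigma=\nu$, and $\sigma$ contains a translate of the open segment $(p,q)$ by a vector shorter than $\eps$,
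\item $\bM(N_P-N_{P\setminus W})<\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $p=0$. For a small $\lambda>0$ and an orthonormal basis $e_1,\dots,e_{d-1}$ of $\partial H$ put
\[
K=\co\{\pm\lambda e_1,\pm\lambda^2e_2,\dots,\pm\lambda^2e_{d-1}\},\qquad K'=K\cap\spa\{e_1,\dots,e_{d-3}\},
\]
\[
V=\relint K\setminus\relint K',\qquad W=V+[0,1)q.
\]
Then $W$ is relatively open in $P$, and (b) holds. Since $(K,K\setminus V)$ is a pair of polyhedra, $K\times[0,1]$ deforms onto $((K\setminus V)\times[0,1])\cup(K\times\{1\})$. This gives (a). The projection of $\nu$ to $\partial H$ is nonzero. Choose the basis, depending on $\lambda$, so that this projection is an inner normal of a facet $\Phi$ of $K$. As $K'$ misses $\relint\Phi$, the set $\sigma=\relint\Phi+(0,1)q$ satisfies (c).

To prove (d), we recall the additive extension of the normal cycle (see \cite{RZ01}). Let $\psi=\sum c_j\one_{K_j}$ with integers $c_j$ and convex polytopes $K_j$. Put $N_\psi=\sum c_jN_{K_j}$. Let the index $i_\psi(x,v)$ be the sum of those $c_j$ for which $x$ is a maximum point of $z\mapsto z\cdot v$ on $K_j$. Both depend only on $\psi$, and $\bM(N_\psi)=\int|i_\psi|\,d\Ha^{d-1}$. Identifying sets with their indicators, we have $N_P-N_{P\setminus W}=N_W$.

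Suppose that $v$ separates all the vertices involved. Then $\sum_{x\cdot v\geq t}i_\psi(x,v)$ is the additive Euler characteristic of the restriction of $\psi$ to $\{x\cdot v\geq t\}$. For the relative interior of a $k$-dimensional polytope, this is $(-1)^k$ if the halfspace contains the polytope and $0$ otherwise. So the index of the relative interior is $(-1)^k$ at the vertex minimizing $z\cdot v$, and $0$ elsewhere. If $|v\cdot e_1|>\lambda$, then $K$ and $K'$ have the same minimizing vertex; here we use $d\geq4$. Their dimensions differ by $2$, and so
\begin{equation}\label{eq:indexV}
i_V(\cdot,v)=0\quad\text{if }|v\cdot e_1|>\lambda\text{ and }v\text{ separates the vertices of }K.
\end{equation}

Write $\one_V=\sum c_j\one_{K_j}$, where the $K_j$ are faces of $K$ or $K'$ and $\sum|c_j|$ depends only on $d$. Then $\one_W=\sum c_j(\one_{K_j+[0,q]}-\one_{K_j+q})$. The part of the normal bundle of a polytope that lies over the relative interior of a $k$-face $F$ has measure at most $C\Ha^k(F)$. So the faces arising from faces of $K_j$ of positive dimension contribute $O(\lambda)$ to $\bM(N_W)$.

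There remain the flags $(z+sq,v)$, where $z$ is a vertex of $K$ and $s\in[0,1]$. For them $|i_W(z+sq,v)|\leq|i_V(z,v)|$, and for $0<s<1$ the index vanishes unless $v\perp q$. Almost every $v$ in $\sphd$, and almost every $v$ in $\sphd\cap q^\perp$, separates the vertices of $K$. In both spheres the set $\{|v\cdot e_1|\leq\lambda\}$ has measure $O(\lambda)$, uniformly in $e_1$, because $q\notin\partial H$. By \eqref{eq:indexV}, $\bM(N_W)=O(\lambda)$.
\end{proof}

\begin{lem}\label{lem:blind}
Let $a,b$ be linearly independent vectors, $I$ a segment parallel to $a$, $U\supset I$ an open set and $\eps>0$. Then there are a $b$-family $E$ in the plane $I+\spa\{a,b\}$ and an open set $O$ with $\bigcup E\subset O\subset U$ such that
\begin{enumerate}
\item $\cost\bigl(O\times\{v:(a\cdot v)(b\cdot v)\leq0\}\bigr)<\eps$,
\item every hyperplane that meets $\relint I$ and has a normal $\nu$ with $0<a\cdot\nu<b\cdot\nu$ meets the relative interior of a segment of $E$.
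\end{enumerate}
\end{lem}

\begin{proof}
Put $u_j=a+\frac jm(b-a)$ and $\eta=|b-a|/m$, with $m$ large. Start with $E_0=\{I\}$. Given the $u_j$-family $E_j$, choose its neighbourhood $O_j$ as in \eqref{eq:costSegments}, with $U\supset O_0\supset O_1\supset\cdots$. Then turn $E_j$ to a $u_{j+1}$-family $E_{j+1}$ lying in $O_j$. Put $E=E_m$ and $O=O_m$.

If $(a\cdot v)(b\cdot v)\leq0$, then $|u_j\cdot v|\leq\eta$ for some $j$. So the cost in (a) is $O(m\eta^2)=O(1/m)$. In (b) we have $0<u_j\cdot\nu<u_{j+1}\cdot\nu$. Hence the image of an open segment under $z\mapsto z\cdot\nu$ is covered by the images of the open segments that replace it.
\end{proof}

\subsection{Two sets with wild intersections}

\begin{prop}\label{prop:wild}
There are sequences $\br,\br'$, contractible sets $A\in\cC(\br)$ and $B\in\cC(\br')$, and a neighbourhood $G$ of the identity in $\Gd$ such that $(A\cup gB)^c$ has infinitely many components for every $g\in G$.
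\end{prop}

\begin{proof}
A \emph{marked patch} is a patch $\sigma$ together with two linearly independent vectors $a_\sigma,b_\sigma$ parallel to it. Motions act on marked patches in the obvious way. Put $V_\sigma=\{v\in\sphd:(a_\sigma\cdot v)(b_\sigma\cdot v)>0\}$.

We construct polyhedra $P_n$, finite sets $\cS_n$ of marked patches of $P_n$, compact sets $D_n$, open sets $O_\sigma$ with $\sigma\subset O_\sigma\subset D_n$ for $\sigma\in\cS_n$, and numbers $0<\delta_n\leq2^{-n}$, so that the following holds.
\begin{itemize}[leftmargin=3.5em]
\item[(I$_n$)] For every $g\in G$ there are $\sigma\in\cS_n$ and $\tau\in\cS_{n+1}$ with $\sigma\cap g\tau\neq\varnothing$ and $0<a_\sigma\cdot\nu_{g\tau}<b_\sigma\cdot\nu_{g\tau}$.
\item[(II$_n$)] If $n\geq2$, then $\sum_{\sigma\in\cS_n}\cost(O_\sigma\times V_\sigma)\leq2^{-n}$.
\end{itemize}

Let $P_0,P_1$ be cubes with open facets $\sigma,\tau$ that meet transversally, and put $\cS_0=\{\sigma\}$, $\cS_1=\{\tau\}$. Choose the markings so that the inequalities in (I$_0$) hold for the identity. Then (I$_0$) holds for some compact neighbourhood $G=G^{-1}$ of the identity. Let $D_0=D_1$ be a large ball, $O_\sigma=O_\tau=\intr D_0$, and $\delta_0=1$.

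Suppose that $\delta_n$ and the other objects with indices $n$ and $n+1$ are given. We construct $\delta_{n+1}$ and the other objects with index $n+2$.

\emph{Step 1: the blinds.} Let $g_0\in G$. Take $\sigma,\tau$ from (I$_n$) and $x\in\sigma\cap g_0\tau$. Choose a small open ball $U\subset O_\sigma$ centred at $x$, with $\diam U<\delta_n$, and a segment $I\subset U$ centred at $x$ and parallel to $a_\sigma$. If $U$ is small enough, then for all $g$ near $g_0$:
\begin{itemize}
\item in $U$ the sets $P_n$ and $gP_{n+1}$ coincide with halfspaces bounded by $\sigma$ and $g\tau$,
\item $g\tau$ meets $\relint I$, and the inequalities in (I$_n$) hold.
\end{itemize}
Finitely many such neighbourhoods of motions cover $G$. Apply Lemma~\ref{lem:blind} to the corresponding data $(a_\sigma,b_\sigma,I,U)$, with numbers $\eps$ whose sum is at most $2^{-n}$. Let $O$ be the union of the resulting open sets. Using (II$_n$), we get
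\begin{equation}\label{eq:O}
O\subset D_n\cap(\partial P_n)_{\delta_n},\qquad\cost(O\times\sphd)\leq2^{1-n}\quad\text{if }n\geq2.
\end{equation}

\emph{Step 2: the axes.} Again let $g_0\in G$. By Lemma~\ref{lem:blind}~(b), for one of the balls $U$, with its patches $\sigma,\tau$, there is a segment $[p,q]\subset O\cap U\cap\sigma$ whose relative interior meets $g_0\tau$, with $(q-p)\cdot\nu_{g_0\tau}>0$. Move $q$ slightly into $\intr P_n$. The vectors $q-p$, $a_{g_0\tau}$, $b_{g_0\tau}$ are linearly independent. So there is a unit vector $\nu\perp q-p$ such that, for $g=g_0$,
\begin{equation}\label{eq:axis}
\begin{gathered}
p\in\intr gP_{n+1},\qquad q\notin gP_{n+1},\qquad(p,q)\text{ meets }g\tau\text{ transversally},\\
0<a_{g\tau}\cdot\nu<b_{g\tau}\cdot\nu.
\end{gathered}
\end{equation}
These conditions are open in $(g,p,q)$. By compactness there are finitely many triples $(p,q,\nu)$ and $\eps>0$ with the following property: for every $g\in G$, one of the triples satisfies \eqref{eq:axis} with some $\tau\in\cS_{n+1}$, even after $p$ and $q$ are moved by at most $2\eps$. Translate each segment along its patch $\sigma$ by a generic vector shorter than $\eps$, keeping it in $O\cap U$. Since $d-1>2$, the segments become pairwise disjoint.

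\emph{Step 3: the pits.} Choose $0<r_{n+2}<2^{-n}$ so small that the closed $\frac12r_{n+2}$-neighbourhood $D_{n+2}$ of the union of the segments lies in $O$ and can be covered by at most $r_{n+2}^{-3/2}$ balls of radius $r_{n+2}$. Choose $\theta\in(0,1)$ with $\theta^2\sum|q-p|\leq2^{-n-2}$. By \eqref{eq:costSegments}, the segments have disjoint open neighbourhoods $O_{pq}\subset D_{n+2}\cap U$ with
\[
\cost\bigl(O_{pq}\times\{v:|u\cdot v|\leq\theta\}\bigr)\leq\theta^2|q-p|,\qquad u=\frac{q-p}{|q-p|}.
\]
For each triple take a pit $W$ from Lemma~\ref{lem:pit}, with a parameter less than $\eps$ and with $\overline W\subset O_{pq}$. Let $P_{n+2}$ be $P_n$ with all these pits removed. By Lemma~\ref{lem:pit}~(d) and additivity, we can arrange that
\begin{equation}\label{eq:massStep}
\bM(N_{P_n}-N_{P_{n+2}})\leq2^{-n}.
\end{equation}

Let $\cS_{n+2}$ consist of the patches $\sigma'$ from Lemma~\ref{lem:pit}~(c), and put $O_{\sigma'}=O_{pq}$. Mark $\sigma'$ by $a_{\sigma'}=\theta e-u$ and $b_{\sigma'}=\theta e+u$, where $e$ is a unit vector orthogonal to $u$ and $\nu$. Then $v\in V_{\sigma'}$ implies $|u\cdot v|<\theta$, which gives (II$_{n+2}$). By \eqref{eq:axis}, for every $g\in G$ there are $\tau\in\cS_{n+1}$ and $\sigma'\in\cS_{n+2}$ with $g\tau\cap\sigma'\neq\varnothing$ and $0<a_{g\tau}\cdot\nu_{\sigma'}<b_{g\tau}\cdot\nu_{\sigma'}$. Applying $g^{-1}$ and using $G=G^{-1}$, we get (I$_{n+1}$).

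\emph{Step 4: the cavities.} Let $g\in G$, and let $W$ be the pit of a triple chosen for $g$ in Step~2. By Lemma~\ref{lem:pit}~(b), the compact set $L=\overline W\setminus\intr gP_{n+1}$ lies in $\intr P_n$ and contains a point outside $P_{n+2}\cup gP_{n+1}$. Let $\Omega$ be an open neighbourhood of $L$ whose closure lies in $O_{pq}\cap\intr P_n$. A point of $\partial\Omega$ lies in $\intr gP_{n+1}$ if it belongs to $\overline W$, and in $\intr P_{n+2}$ otherwise.

The same $\Omega$ works for all motions near $g$. So by compactness there is $0<\delta_{n+1}\leq\delta_n/2$ such that for every $g\in G$ we can find an open set $\Omega_n\subset P_n$ and a point $x_n\in\Omega_n\setminus(P_{n+2}\cup gP_{n+1})$ with
\begin{equation}\label{eq:wall}
B(z,2\delta_{n+1})\subset P_{n+2}\quad\text{or}\quad B(z,2\delta_{n+1})\subset gP_{n+1}\qquad\text{for every }z\in\partial\Omega_n.
\end{equation}
This completes the induction.

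Put $A=\bigcap_kP_{2k}$ and $B=\bigcap_kP_{2k+1}$, and let $\br=(r_{2k})_{k\geq1}$ and $\br'=(r_{2k+1})_{k\geq1}$. The sets $D_{2k}$ decrease, and their intersection $Z$ lies in $\cZ(\br)$ by \eqref{eq:O}, Step~3 and Lemma~\ref{lem:invisible}. The deformation of $P_n$ onto $P_{n+2}$ moves points by at most $2^{-n}$, and only within $D_{n+2}$. For even $n$, the successive deformations $P_n\to P_{n+2}\to\cdots$ therefore converge uniformly to a deformation of $P_n$ onto $A$, and the trajectories of the points of $P_n\setminus A$ lie in $D_{n+2}$. By compactness, $D_{n+2}\subset Z_{\eps_n}$ with $\eps_n\to0$. Together with \eqref{eq:massStep} this shows that $A\in\cC(\br)$. As a deformation retract of a cube, $A$ is contractible. The same argument applies to $B$.

Finally, fix $g\in G$ and let $n$ be even. By \eqref{eq:O},
\[
P_{n+2}\setminus A\subset D_{n+4}\subset(\partial P_{n+2})_{\delta_{n+1}},\qquad P_{n+1}\setminus B\subset D_{n+3}\subset(\partial P_{n+1})_{\delta_{n+1}}.
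\]
So \eqref{eq:wall} gives $\partial\Omega_n\subset A\cup gB$, while $x_n\in\Omega_n\setminus(A\cup gB)$. For even $k<n$ we have $\Omega_n\subset P_n\subset P_{k+2}$, and hence $x_k\notin\Omega_n$. Thus the points $x_0,x_2,x_4,\dots$ lie in distinct components of $(A\cup gB)^c$.
\end{proof}

\begin{thm}\label{thm:noGreatest}
Let $d\geq4$. There are two integral geometric classes in $\er^d$, each containing all compact $\UWDC$ sets, which are not contained in a common integral geometric class. In particular, there is no greatest integral geometric class in $\er^d$, and there are at least two classes that are maximal with respect to inclusion.
\end{thm}

\begin{proof}
Take $\cC(\br)$, $\cC(\br')$, $A$, $B$ and $G$ from Propositions~\ref{prop:Cr} and~\ref{prop:wild}. For $g\in G$, the space $\check H^{d-1}(A\cup gB)$ has infinite dimension by Alexander duality. Since $A$ and $B$ are contractible, it is isomorphic to $\check H^{d-2}(A\cap gB)$. So $A\cap gB$ has no Euler characteristic, and \eqref{eq:euler} fails for every halfspace containing it. As $G$ has positive measure, no integral geometric class contains both $A$ and $B$.

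The union of a chain of integral geometric classes is again such a class. By Zorn's lemma each of our two classes lies in a maximal one, and these two maximal classes are different.
\end{proof}

\end{document}
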